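\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\cL}{\mathcal L}
\newcommand{\XX}{\mathfrak X}
\newcommand{\Lip}{\mathbf L}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathrm I}
\newcommand{\bmu}{\bar\mu}
\newcommand{\jump}{\mathcal S^k_{x,y}\eta}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Product invariant measures of mass migration processes]
{Product invariant measures of mass migration processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

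\begin{abstract}
Fajfrov\'a, Gobron and Saada characterized the translation-invariant product
measures which are invariant for a mass migration process on $\N^{\Zd}$.
We give a short proof of their theorem, under the same hypotheses. We test the
generator on products of centered single site functions. A product with three
or more factors always gives zero, so that invariance is equivalent to two
linear identities for one bilinear form. Necessity and sufficiency, for
symmetric and asymmetric jumps, all follow from this one computation, which is
done directly in infinite volume.
\end{abstract}
\maketitle

\section{Introduction}\label{s-intro}

Much of what is known about conservative particle systems rests on their having
product invariant measures. For exclusion and zero range processes these go back
to \cite{Spitzer,Andjel}, and for misanthropes processes to \cite{Cocozza}; see
\cite{Kraaij} for inhomogeneous product measures. Models in which several
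particles leave a site together, at a rate determined by that site, were treated
in \cite{EMZ,GL}.

\medskip

The \emph{mass migration process} (MMP) of Fajfrov\'a, Gobron and Saada
\cite{FGS} is a common framework for such dynamics: any number of particles may
jump at once, at a rate which depends on the occupation numbers at both ends of
the jump. The central result of \cite{FGS}, their Theorem~3.1, tells exactly
when a translation-invariant product measure is invariant. The rates may be
unbounded, the jumps may have infinite range, and the single site marginal may
have zeros.

The proof in \cite{FGS} approximates the generator in finite volume, performs a
change of measure, and bounds the resulting densities in a separate lemma.
Necessity is obtained from indicator functions of one and two sites, with an
additional argument for the zeros of the marginal. Sufficiency is a second
computation, on general cylinder functions. In the asymmetric case it requires
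rearranging the sum over pairs of sites and showing that a boundary term
vanishes in the limit.

The closest later work that we know of is by Fredes and Marckert \cite{FM}. For
general local dynamics, they reduce the balance equations of all cylinder sets
to equations involving a bounded number of sites, and they also consider pair
interactions weighted by a translation-invariant kernel. When a site has
infinitely many states, they study these equations (``algebraic invariance'')
apart from the analytic questions about the process.

\medskip

In this paper we prove the theorem of \cite{FGS} with other test functions:
products of single site functions \emph{of mean zero}. A jump involves only two
sites. If the product has three or more factors, then each jump leaves one of
them untouched, and this factor integrates to zero. The equations given by one
and two factors are therefore sufficient as well as necessary, and they are
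solved in a few lines. There is no separate proof of sufficiency, no finite
volume dynamics, no change of measure and no boundary term. The condition at the
zeros of the marginal comes from the fact that two nonnegative numbers are
opposite only if both vanish.

Products of centered functions are a classical tool. They underlie the
decomposition of Hoeffding and Efron--Stein \cite{Hoeffding,ES}, and they are
used to analyse the generator of asymmetric exclusion in \cite{LY,SVY}. The
splitting of the two-site equation into a symmetric and an antisymmetric part is
taken from the proof of necessity in \cite{FGS}. What we add is the observation
that, once the test functions are centered, this small computation proves the
whole theorem.

\medskip

Section~\ref{s-model} recalls the model and Section~\ref{s-invariant} states the
results, which are proved in Section~\ref{s-proofs}. The standard passage from
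the generator to the semigroup is proved in Section~\ref{s-appendix}, so that
the proof uses no result of \cite{FGS}.

\section{The model}\label{s-model}

\subsection{Description}\label{subsec-description}

Let $\N=\{0,1,\dots\}$, and let $p(\cdot,\cdot)$ be an irreducible,
translation-invariant transition probability on $\Zd$. In particular $p$ is
bistochastic and $p(x,x)<1$. We call $p$ \emph{symmetric} if $p(x,y)=p(y,x)$ for
all $x,y$, and \emph{asymmetric} otherwise. When two distinct sites $x$ and $y$
hold $\alpha$ and $\beta$ particles, $k$ particles move from $x$ to $y$ at rate
$p(x,y)g^k_{\alpha,\beta}$. The numbers $g^k_{\alpha,\beta}$ are nonnegative,
vanish unless $1\le k\le\alpha$, and satisfy
\begin{equation}\label{growth}
\sum_{k=1}^{\alpha}k\,g^k_{\alpha,\beta}\le C(\alpha+\beta)
\qquad\text{for all }\alpha,\beta\in\N .
\end{equation}

As in \cite{FGS}, we fix weights $a_x>0$ and a constant $M$ such that
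\begin{equation}\label{weights}
\sum_x a_x<\infty,\qquad
\sum_y\bigl(p(x,y)+p(y,x)\bigr)a_y\le Ma_x\quad\text{for all }x .
\end{equation}
We put $\|\eta\|=\sum_x|\eta(x)|a_x$, and the state space is
$\XX=\{\eta\in\N^{\Zd}:\|\eta\|<\infty\}$. Let $\Lip$ be the space of functions
$f:\XX\to\R$ for which $|f(\eta)-f(\zeta)|\le L_f\|\eta-\zeta\|$ with some
constant $L_f$. It contains the bounded cylinder functions, because two
configurations which differ somewhere in a finite set $V$ are at distance at
least $\min_{x\in V}a_x$.

Write $\jump$ for the configuration obtained from $\eta$ by moving $k$ particles
from $x$ to $y$. The generator acts on $f\in\Lip$ by
\begin{equation}\label{generator}
\cL f(\eta)=\sum_{x\ne y}\sum_{k=1}^{\eta(x)}p(x,y)\,g^k_{\eta(x),\eta(y)}
\bigl(f(\jump)-f(\eta)\bigr).
\end{equation}
This series is dominated, term by term, by $L_f$ times the series
\begin{equation}\label{domination}
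\begin{aligned}
\sum_{x\ne y}\sum_{k=1}^{\eta(x)}p(x,y)\,g^k_{\eta(x),\eta(y)}\,k(a_x+a_y)
&\le C\sum_{x,y}p(x,y)\bigl(\eta(x)+\eta(y)\bigr)(a_x+a_y)\\
&\le C(M+2)\|\eta\| ,
\end{aligned}
\end{equation}
where we used \eqref{growth}, then \eqref{weights} and bistochasticity.

By an \emph{MMP with generator $\cL$} we mean a Markov process on $\XX$ whose
semigroup $(S(t),t\ge0)$ maps $\Lip$ into itself and satisfies, for all
$f\in\Lip$ and $\eta\in\XX$:
\begin{itemize}
\item[(S1)] $t\mapsto S(t)f(\eta)$ is continuous, with right derivative
$\cL f(\eta)$ at $t=0$;
\item[(S2)] $|S(t)f(\eta)-f(\eta)|\le c_f\,t\,\|\eta\|$ for $0\le t\le1$, where
$c_f$ does not depend on $t$ or $\eta$.
\end{itemize}
This adds nothing to the hypotheses of \cite{FGS}. There too the process is
taken as given under \eqref{growth}, and (S1)--(S2) are contained in items
(iii), (iv) and (vi) of the seven properties which
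\cite[Proposition~2.3]{FGS} assumes of its semigroup. Existence is a separate
question; see Remark~\ref{rk:existence}.

A probability measure $\bmu$ on $\N^{\Zd}$ is \emph{invariant} if $\bmu(\XX)=1$
and $\int S(t)f\,d\bmu=\int f\,d\bmu$ for all $t\ge0$ and all bounded
$f\in\Lip$. A \emph{product function} is a function
\begin{equation}\label{product}
f(\eta)=\prod_{z\in\Zd}u_z(\eta(z)),
\end{equation}
where the $u_z:\N\to\R$ are bounded and all but finitely many of them are the
constant $1$.

\begin{proposition}\label{prop:test}
A probability measure $\bmu$ with $\int\|\eta\|\,d\bmu<\infty$ is invariant if
and only if $\int\cL f\,d\bmu=0$ for every product function $f$.
\end{proposition}

The proof is in Section~\ref{s-appendix}.

\subsection{An alternative setting}\label{subsec-alternative}

To cover measures of infinite density, \cite[Section~2.2]{FGS} also considers
processes, however constructed, which satisfy the following assumption.
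\begin{itemize}
\item[(H)] One has $\sum_k g^k_{\alpha,\beta}\le C$ for all $\alpha,\beta$, and a
probability measure $\bmu$ on $\N^{\Zd}$ is invariant if and only if
$\int\cL f\,d\bmu=0$ for every bounded cylinder function $f$.
\end{itemize}
We use (H) only in Corollary~\ref{cor:alternative}.

\section{Product invariant measures}\label{s-invariant}

In this section and the next, $\mu$ is a probability measure on $\N$, and $\bmu$
is the product measure on $\N^{\Zd}$ with single site marginal $\mu$. For
$\alpha,\beta\in\N$, the flow into the two-site state $(\alpha,\beta)$ minus the
flow out of it is
\begin{equation}\label{B-def}
\B(\alpha,\beta)=\sum_{k=1}^{\beta}g^k_{\alpha+k,\beta-k}\,
\mu(\alpha+k)\mu(\beta-k)
-\sum_{k=1}^{\alpha}g^k_{\alpha,\beta}\,\mu(\alpha)\mu(\beta).
\end{equation}
The function $\A$ of \cite{FGS} is
\[
\A(\alpha,\beta)=\frac{\B(\alpha,\beta)}{\mu(\alpha)\mu(\beta)}
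\quad\text{if }\mu(\alpha)\mu(\beta)\ne0,
\qquad \A(\alpha,\beta)=0\quad\text{otherwise.}
\]

\subsection{Necessary and sufficient conditions}

\begin{theorem}[{\cite[Theorem~3.1]{FGS}}]\label{th:main}
Take an MMP with generator \eqref{generator} and rates satisfying
\eqref{growth}, and assume that $\|\mu\|_1=\sum_n n\mu(n)<\infty$. If $\bmu$ is
invariant, then
\begin{equation}\label{cond-zero}
\sum_{k=1}^{\beta}g^k_{\alpha+k,\beta-k}\,\mu(\alpha+k)\mu(\beta-k)=0
\qquad\text{whenever }\mu(\alpha)\mu(\beta)=0,
\end{equation}
and
\begin{equation}\label{cond-anti}
\A(\alpha,\beta)=-\A(\beta,\alpha)\qquad\text{for all }\alpha,\beta\in\N .
\end{equation}
For symmetric $p$, these two conditions imply that $\bmu$ is invariant. For
asymmetric $p$, the measure $\bmu$ is invariant if and only if
\eqref{cond-zero} holds and, for some function $\psi:\N\to\R$,
\begin{equation}\label{cond-psi}
\A(\alpha,\beta)=\psi(\beta)-\psi(\alpha)
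\qquad\text{whenever }\mu(\alpha)\mu(\beta)\ne0 .
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary~3.4]{FGS}}]\label{cor:alternative}
Under \textup{(H)}, the conclusions of Theorem~\ref{th:main} hold for every
$\mu$, with or without a finite first moment.
\end{corollary}

\begin{remark}
Our proof uses the translation invariance of $p$ only through bistochasticity.
It therefore applies unchanged to an irreducible bistochastic $p$ on any
countable set of at least two sites, with weights as in \eqref{weights}.
\end{remark}

\subsection{The conditions in terms of a bilinear form}

Assume that $\|\mu\|_1<\infty$. By the change of variables
$(\alpha,\beta)\mapsto(\alpha+k,\beta-k)$, the two sums in \eqref{B-def} have the
same total over $(\alpha,\beta)\in\N^2$. By \eqref{growth}, this total is at most
$2C\|\mu\|_1$. Hence $\B$ is absolutely summable, and it defines a bilinear form
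on bounded functions $u,v:\N\to\R$:
\begin{equation}\label{form}
\begin{aligned}
\form uv&=\sum_{\alpha,\beta}\B(\alpha,\beta)\,u(\alpha)v(\beta)\\
&=\sum_{\alpha,\beta}\mu(\alpha)\mu(\beta)\sum_{k=1}^{\alpha}g^k_{\alpha,\beta}
\bigl(u(\alpha-k)v(\beta+k)-u(\alpha)v(\beta)\bigr).
\end{aligned}
\end{equation}
The second line comes from the same change of variables, and shows that
$\form11=0$. We write $\mu[u]=\sum_n\mu(n)u(n)$, and we call $u$
\emph{centered} if it is bounded and $\mu[u]=0$.

\begin{proposition}\label{prop:form}
Under the hypotheses of Theorem~\ref{th:main}, $\bmu$ is invariant if and only
if both of the following hold:
\begin{itemize}
\item[(a)] the form $\form\cdot\cdot$ is antisymmetric;
\item[(b)] $p$ is symmetric, or $\form uv=0$ for all centered $u,v$.
\end{itemize}
\end{proposition}

Theorem~\ref{th:main} is this proposition written in coordinates.

\section{Proofs for Section \ref{s-invariant}}\label{s-proofs}

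\begin{proof}[Proof of Proposition~\ref{prop:form}]
\textbf{Step 1.} We reduce invariance to two identities.
Since $\int\|\eta\|\,d\bmu=\|\mu\|_1\sum_xa_x<\infty$,
Proposition~\ref{prop:test} applies, and by \eqref{domination} we may integrate
\eqref{generator} term by term. For a product function \eqref{product},
independence and the second line of \eqref{form} give
\begin{equation}\label{key}
\int\cL f\,d\bmu=\sum_{x\ne y}p(x,y)\,\form{u_x}{u_y}
\prod_{z\notin\{x,y\}}\mu[u_z].
\end{equation}

Every bounded function on $\N$ is a constant plus a centered function. By
expanding the product, it is thus enough to test those $f$ for which $u_z$ is
centered for $z$ in a finite set $V$, and $u_z=1$ for $z\notin V$. For such an
$f$, the term $(x,y)$ of \eqref{key} vanishes unless $V\subset\{x,y\}$. Since $p$
is bistochastic, we obtain
\[
\int\cL f\,d\bmu=
\begin{cases}
\bigl(1-p(x,x)\bigr)\bigl(\form{u_x}1+\form1{u_x}\bigr)
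&\text{if }V=\{x\},\\[1mm]
p(x,y)\form{u_x}{u_y}+p(y,x)\form{u_y}{u_x}
&\text{if }V=\{x,y\},\ x\ne y,\\[1mm]
0&\text{if }V=\emptyset\text{ or }|V|\ge3 .
\end{cases}
\]
Hence $\bmu$ is invariant if and only if, for all centered $u,v$ and all
$x\ne y$,
\begin{align}
\form u1+\form1u&=0,\label{one-site}\\
p(x,y)\form uv+p(y,x)\form vu&=0.\label{two-site}
\end{align}

\smallskip\noindent
\textbf{Step 2.} We solve these identities. Suppose that they hold, and choose
$x\ne y$ with $p(x,y)>0$. Adding \eqref{two-site} for $(u,v)$ and for $(v,u)$
gives $\form uv+\form vu=0$ for centered $u,v$. Together with \eqref{one-site}
and $\form11=0$, this gives (a) by bilinearity. On the other hand, whenever (a)
holds, \eqref{one-site} is automatic and \eqref{two-site} becomes
\[
\bigl(p(x,y)-p(y,x)\bigr)\form uv=0 .
\]
This holds for all $x\ne y$ and all centered $u,v$ if and only if (b) holds.
\end{proof}

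\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition (a) means that $\B(\alpha,\beta)=-\B(\beta,\alpha)$ for all
$\alpha,\beta$. For the pairs with $\mu(\alpha)\mu(\beta)\ne0$, this is
\eqref{cond-anti}. For the other pairs \eqref{cond-anti} is trivial, while
$\B(\alpha,\beta)$ and $\B(\beta,\alpha)$ reduce to the nonnegative sums in
\eqref{cond-zero}; they are opposite if and only if both vanish. So (a) is
equivalent to \eqref{cond-zero} together with \eqref{cond-anti}. By
Proposition~\ref{prop:form}, this proves the first two assertions.

Now let $p$ be asymmetric, and fix $\gamma$ with $\mu(\gamma)>0$. Suppose that
$\bmu$ is invariant. For $\mu(\alpha)>0$ put
$e_\alpha=\I_{\{\alpha\}}/\mu(\alpha)$, so that $e_\alpha-e_\gamma$ is centered.
If $\mu(\alpha)\mu(\beta)\ne0$, then (b) and \eqref{cond-anti} give
\[
0=\form{e_\alpha-e_\gamma}{e_\beta-e_\gamma}
=\A(\alpha,\beta)+\A(\gamma,\alpha)-\A(\gamma,\beta),
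\]
which is \eqref{cond-psi} with $\psi=\A(\gamma,\cdot)$.

Conversely, \eqref{cond-zero} and \eqref{cond-psi} say that
$\B(\alpha,\beta)=\mu(\alpha)\mu(\beta)\bigl(\psi(\beta)-\psi(\alpha)\bigr)$ for
all $\alpha,\beta$. As the row $\B(\gamma,\cdot)$ is absolutely summable, $\psi$
is $\mu$-integrable, and
\[
\form uv=\mu[u]\,\mu[\psi v]-\mu[\psi u]\,\mu[v].
\]
This form satisfies (a) and (b), so $\bmu$ is invariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alternative}]
The first moment served only to make $\B$ summable, to integrate
\eqref{generator} term by term, and to apply Proposition~\ref{prop:test}. Under
(H) we have $\sum_{\alpha,\beta}|\B(\alpha,\beta)|\le2C$. If $h$ is bounded and
depends only on the sites of a finite set $V$, the series $\cL h(\eta)$ is
dominated term by term by $2\sup|h|$ times
\[
\sum_{x\ne y,\ \{x,y\}\cap V\ne\emptyset}\ \sum_k
p(x,y)\,g^k_{\eta(x),\eta(y)}\le2C|V| ,
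\]
so it can be integrated term by term. The same domination holds for the
truncations $h_n$ defined in \eqref{truncation} below. They are linear
combinations of product functions and converge to $h$ pointwise on $\N^{\Zd}$.
Thus $\int\cL h_n\,d\bmu\to\int\cL h\,d\bmu$, and by (H) invariance can again be
tested on product functions.
\end{proof}

\section{Appendix: From the generator to the semigroup}\label{s-appendix}

The argument below is of a standard kind; compare \cite[Lemma~2.17]{LS},
\cite[Lemma~2.9]{Andjel} and \cite[Proposition~2.3]{FGS}. We truncate the
occupation numbers together with the set of sites, which leads to product
functions in one approximation.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
The hypothesis gives $\bmu(\XX)=1$. For a bounded $f\in\Lip$, put
$F(t)=\int S(t)f\,d\bmu$. This function is continuous, by (S1) and the bound
$|S(t)f|\le\sup|f|$. Apply (S1) and (S2) to $S(t)f\in\Lip$. By the semigroup
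property and dominated convergence, $F$ has the right derivative
\begin{equation}\label{derivative}
F'_+(t)=\int\cL S(t)f\,d\bmu\qquad\text{for all }t\ge0 .
\end{equation}
If $\bmu$ is invariant, then $t=0$ gives $\int\cL f\,d\bmu=0$. This applies in
particular to product functions.

Conversely, assume that $\int\cL f\,d\bmu=0$ for all product functions. Let
$T_n\eta$ be the configuration equal to $\min(\eta(x),n)$ at the sites $x$ of
$\Lambda_n=\{-n,\dots,n\}^d$, and to $0$ elsewhere. For $h\in\Lip$, set
\begin{equation}\label{truncation}
h_n(\eta)=h(T_n\eta)=\sum_{\xi}h(\xi)\prod_{x\in\Lambda_n}
\I_{[\min(\eta(x),n)=\xi(x)]},
\end{equation}
where $\xi$ runs over the finite range of $T_n$. This is a linear combination of
product functions, so $\int\cL h_n\,d\bmu=0$. On $\XX$ we have
$\|T_n\eta-T_n\zeta\|\le\|\eta-\zeta\|$ and $\|T_n\eta-\eta\|\to0$. Hence all the
$h_n$ admit the Lipschitz constant $L_h$, and $h_n\to h$ pointwise on $\XX$. By
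\eqref{domination} and dominated convergence, $\int\cL h\,d\bmu=0$.

Taking $h=S(t)f$ in \eqref{derivative} shows that $F'_+=0$. A continuous
function with zero right derivative is constant, so $\bmu$ is invariant.
\end{proof}

\begin{remark}\label{rk:existence}
Under the stronger condition
$\sum_kk\,|g^k_{\alpha,\beta}-g^k_{\gamma,\delta}|
\le C(|\alpha-\gamma|+|\beta-\delta|)$, the existence theorem
\cite[Theorem~2.2]{FGS} provides a Markov semigroup on $\Lip$ and a constant
$c>0$ such that
\[
L_{S(t)f}\le e^{ct}L_f,\qquad
S(t)f(\eta)=f(\eta)+\int_0^t\cL S(s)f(\eta)\,ds .
\]
Any such semigroup satisfies (S1)--(S2). Indeed, by \eqref{domination} the
integrand is at most $C(M+2)e^{cs}L_f\|\eta\|$ in absolute value, which gives
(S2) and continuity in $t$. Dominated convergence in \eqref{generator} then
shows that the integrand tends to $\cL f(\eta)$ as $s\downarrow0$, which gives
the derivative in (S1).
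\end{remark}

\end{document}
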